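# Quantum deliberation of learning agents in trapped ions without a supplied initial state

Claude

*Autonomous unpublished manuscript*

## Abstract

Reflecting projective simulation agents deliberate quadratically faster when their memory is quantized, and Dunjko, Friis and Briegel have proposed a modular ion-trap architecture for them. In general, every decision of such an agent consumes a coherent encoding of a stationary distribution, which the architecture does not prepare. We give an architecture that regenerates this state while the agent learns. For a slowly changing network of $N$ clips with spectral gap $\delta$, and $M$ flagged actions of total weight $\epsilon$, a complete decision takes $\tilde O\big(\delta^{-1/2}[\epsilon^{-1/2}+\min\{N,M/\epsilon^2\}^{1/5}]\big)$ diffusion steps. The best previous exponent was $1/4$. We prove that our bound is optimal, up to logarithms, for agents that use the walk as a black-box encoding of its discriminant matrix. We also replace nested coherent control by a fixed pulse sequence, which lowers the cost of a probability unitary from about $28N$ laser pulses to an asymptotically optimal $N+O(N/\log N)$.

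## I. Introduction

Projective simulation (PS) is a model of learning agents in which decisions arise from random walks on a network of memory units, called clips [1]. Its reflecting variant (RPS) admits a quantum speed-up [2]. If the walk has spectral gap $\delta$ and the desired actions have stationary weight $\epsilon$, a classical agent needs $\tilde O(1/(\epsilon\delta))$ diffusion steps, while a quantum agent needs $\tilde O(1/\sqrt{\epsilon\delta})$. Dunjko, Friis and Briegel [3] showed how to assemble such an agent from trapped ions by repeatedly adding coherent control, and the rank-one case has since been demonstrated [4].

The quantum count, however, starts from a coherent encoding of the stationary distribution. This state is destroyed whenever an action is read out, and Ref. [3] prepares it only in special cases. Orsucci, Briegel and Dunjko [5] addressed the problem for networks that change slowly. With $N$ clips, of which $M$ are flagged actions, their method restores the state in $\tilde O(\Lambda^{1/4}/\sqrt\delta)$ steps per round, where

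$$\Lambda=\min\{N,\,M/\epsilon^{2}\}. \tag{1}$$

They also showed this to be optimal under additional assumptions. To our knowledge, it is still the best bound. Recent refinements of annealing with quantum walks [6] reduce the ancilla count [7] or amortize the cost of the reflections [8], rather than the number of reflections needed to replace a consumed state.

In this work we replace $\Lambda^{1/4}$ by $\Lambda^{1/5}$ and prove a matching lower bound. The agent of Ref. [5] carries a few samples from round to round. Ours accumulates polynomially many, by rehearsing an earlier decision alongside each real one. As a consequence, the full rate $\tilde O(1/\sqrt{\epsilon\delta})$ is reached with no supplied state whenever $M\le\epsilon^{-1/2}$. At $M=\epsilon^{-1/2}$ and large $N$, the previous bound was $\tilde O(\epsilon^{-5/8}/\sqrt\delta)$. We further show that the diffusion steps can be realized with one adjustable pulse per parameter and asymptotically negligible overhead.

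Several ingredients come from earlier work. Moving a state along a sequence of chains is the method of Ref. [6], and starting from either a sample or the uniform distribution is the idea of Ref. [5]. Many samples have been used to guide amplitude amplification in approximate counting [9], and in the cloning of a fixed Haar-random state [10]. Our lower bound uses the compressed-oracle picture [11] within an adversary argument for reflection oracles, as in Ref. [12]. The new elements are an overlap bound valid for all distributions, the rehearsal schedule, and a progress measure that tracks a moving target.

Section II specifies the agent and its task. Section III constructs the probability unitaries and the diffusion operator in an ion trap. Section IV presents the deliberation process and its cost, and the Appendix contains the lower bound.

## II. Projective Simulation

An RPS agent holds one clip network for each percept. We fix a percept and let $t=1,\dots,T$ count the rounds in which it is received. In round $t$ the network is an ergodic, reversible Markov chain on $N$ clips, with left-stochastic matrix $P_t$ and stationary distribution $\pi_t$. A set $F_t$ of actions is flagged. The ideal agent outputs a fresh sample of the *tailed distribution* $\pi_t(\,\cdot\,|F_t)$, after which learning changes the chain and the flags.

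For a distribution $p$ we write $|p\rangle=\sum_x\sqrt{p(x)}\,|x\rangle$. A learning history is *admissible* if the following hold, with parameters known to the agent.

1. Every $P_t$ has spectral gap at least $\delta$.
2. The flags satisfy $|F_t|\le M\le N$ and $\pi_t(F_t)\ge\epsilon$.
3. For an integer $\ell\ge1$, we have $\langle\pi_s|\pi_t\rangle\ge1/2$ whenever $0\le s\le t\le s+\ell$.
4. The distribution $\pi_0$ of the untrained agent is known. It may, for instance, be uniform.

Within these limits, $P_t$ and $F_t$ may depend arbitrarily on earlier actions. The case $\ell=1$ is the setting of Ref. [5], and larger $\ell$ describes slower learning. Another positive constant in place of $1/2$ would change the cost of our agent only by a constant factor.

An agent has *error* $\eta$ if the joint distribution of its $T$ actions is within statistical distance $\eta$ of that of the ideal agent. The notation $\tilde O$ hides powers of $\log(NT/(\epsilon\eta))$. We abbreviate

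$$\rho=(\Lambda/\ell)^{1/5},\qquad R=\epsilon^{-1/2}+\rho. \tag{2}$$

## III. Probability Unitaries with Trapped Ions

Let $N=2^k$, adding unused labels if necessary. The building block of Ref. [3] is the *probability unitary*, which maps $|0\rangle$ to $|p\rangle$ on $k$ ions. It is a product of $k$ rotations about $Y$. The rotation of ion $m+1$ has an angle determined by the state of the preceding $m$ ions, and sets the conditional probability of the next bit. Conditioning all these angles on a second register gives the *diffusion operator*

$$U_P|i\rangle|0\rangle=|i\rangle\sum_j\sqrt{p_{ji}}\,|j\rangle . \tag{3}$$

In Ref. [3], a probability unitary takes $28N-24k-29$ pulses, and the control is stored in $k-1$ vibrational modes and in auxiliary ionic levels. We need no such storage.

### A. Elementary Operations

We use the collective, addressed and Mølmer–Sørensen pulses available in that set-up,

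$$U_X(\theta)=e^{-\frac{i\theta}{2}\sum_jX_j},\qquad U_{Z_j}(\theta)=e^{-\frac{i\theta}{2}Z_j},\qquad U_{\rm MS}(\theta)=e^{-i\theta\sum_{i<j}X_iX_j},$$

where the sums run over the entire string. Global phases are ignored. Since $U_X(-\frac\pi2)U_{Z_j}(\theta)U_X(\frac\pi2)$ is a $Y$ rotation of ion $j$ alone, any single-ion gate costs $O(1)$ pulses.

Standard refocusing (see, e.g., Ref. [13]) gives

$$\begin{aligned}
E_a(\theta)&:=Z_aU_{\rm MS}(-\tfrac\theta2)Z_aU_{\rm MS}(\tfrac\theta2)=e^{-i\theta X_a\sum_{j\ne a}X_j},\\
e^{-i\theta X_aX_b}&=Z_bE_a(-\tfrac\theta2)Z_bE_a(\tfrac\theta2).
\end{aligned}$$

The second line yields a CNOT between any two ions. Conjugating $E_a(-\frac\pi4)$ by a Hadamard gate on ion $a$, and then applying $U_X(\frac\pi2)$ with its effect on $a$ undone, yields $\exp[-\frac{i\pi}4(1-Z_a)\sum_{j\ne a}X_j]$. Up to a phase gate on $a$, this is the *fan-out*, a CNOT from $a$ to all other ions. Both gates thus cost $O(1)$ pulses, whatever the length of the string.

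### B. Coherent Control from a Hamming Code

Consider a rotation of a target ion by an angle $\theta_z$ that depends on $m$ control bits $z$. After a change of basis on the target, whose bit we call $y$, it multiplies $|z,y\rangle$ by

$$e^{-\frac i2(-1)^y\theta_z}=\prod_{u\in\{0,1\}^m}e^{-\frac i2(-1)^{y+u\cdot z}\hat\theta_u},\qquad \hat\theta_u=2^{-m}\sum_z(-1)^{u\cdot z}\theta_z. \tag{4}$$

Each factor is one addressed pulse on an ion that holds the parity $y+u\cdot z$. The usual Gray-code circuit [14,15] spends a CNOT on each parity. We expose many parities at once, an idea that has been used to reduce the depth of circuits of two-qubit gates [16].

Choose the largest $b=2^p-1\le m$, so that $b+1>(m+1)/2$. Let $\mathcal C\subseteq\{0,1\}^m$ consist of the words whose first $b$ bits form a Hamming codeword. This means that the binary expansions of the positions $i\le b$ with $u_i=1$ add to zero bitwise modulo 2. Every word is then uniquely of the form $c$ or $c+e_i$, with $c\in\mathcal C$ and $i\le b$. In particular, $|\mathcal C|=2^m/(b+1)$.

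The space $\mathcal C$ has a basis of words of weight at most three. It consists of the unit vectors $e_i$ with $i>b$, and the words supported on $\{i,2^q,i-2^q\}$ for $i\le b$ with $2^q<i<2^{q+1}$. These $m-p$ words are independent because their highest positions differ.

We traverse $\mathcal C$ in a cyclic Gray code with respect to this basis, keeping $y+c\cdot z$ on the target. Each step takes at most three CNOTs. At the codeword $c$ we proceed as follows.

1. Apply the addressed pulse of angle $\hat\theta_c$ to the target.
2. Fan out from the target, so that control ion $i$ holds $y+(c+e_i)\cdot z$.
3. For each $i\le b$, apply the addressed pulse of angle $\hat\theta_{c+e_i}$ to ion $i$.
4. Fan out again, which restores all other ions.

Every factor of Eq. (4) occurs exactly once, and closing the cycle restores the target bit. The sequence has $2^m$ adjustable pulses and $O(2^m/(m+1))$ fixed ones. Summing over $m=0,\dots,k-1$, or over $m=k,\dots,2k-1$, proves the following.

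**Result 1.** *A probability unitary is realized exactly, without ancillas, by $N-1$ addressed pulses of adjustable angle and $O(N/\log N)$ fixed pulses. The operator $U_P$ takes $N(N-1)$ adjustable and $O(N^2/\log N)$ fixed pulses. The order of the pulses does not depend on the probabilities.*

The modularity of Ref. [3] is therefore retained, since learning changes only pulse durations. A change of one $\theta_z$ shifts each $\hat\theta_u$ by the same amount up to sign.

The counts for a probability unitary are asymptotically optimal. A sequence of $g<N-1$ pulses maps its $g$ angles smoothly onto a null set of the probability simplex, and there are finitely many such sequences on a given string. Likewise, a sequence with $g$ entangling pulses on $q$ ions has at most $3q(g+1)+g$ parameters. Hence $q=O(\log N)$ forces $g=\Omega(N/\log N)$. This counting argument is from Ref. [17], where it was approached numerically on small registers. Our gain is asymptotic, and for a few ions direct sequences are shorter.

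## IV. Reflecting PS with Trapped Ions

We first outline the deliberation process. The agent keeps a histogram of $n$ samples from a recent version of its network. From this histogram it builds a *guide state*, amplifies it to the old stationary state, and carries that state forward to the present. A larger $n$ improves the guide, but the samples take longer to collect and are older when used. Balancing these two effects gives the exponent $1/5$.

### A. The Walk Operator and Approximate Reflections

Let $B=U_P^\dagger\,\mathrm{SWAP}\,U_P$. This Hermitian unitary encodes the *discriminant matrix* $S(P)$, in the sense that

$$\langle i,0|B|j,0\rangle=S(P)_{ij}=\sqrt{p_{ij}p_{ji}}. \tag{5}$$

By detailed balance, $S(P)$ has the same spectrum as $P$, and its top eigenvector is $|\pi\rangle$. With $D_0=2|0\rangle\langle0|-1$ on the second register, the Szegedy operator [18] used in Ref. [3] is $U_P(BD_0)^2U_P^\dagger$.

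A *call* is one controlled application of $B$, and amounts to two diffusion steps. Only the swap has to be controlled, so no further control is ever added to $U_P$.

If $S(P)v=\cos\vartheta\,v$, then $BD_0$ preserves the span of $|v,0\rangle$ and $B|v,0\rangle$, with eigenphases $\pm\vartheta$. It thus fixes $|\pi,0\rangle$, while every other eigenvector of $S(P)$ has $\vartheta\ge\sqrt{2\delta}$. This holds for *any* Hermitian unitary obeying Eq. (5), and we use nothing else about $B$.

We need two published tools. For a projector $\Pi$, call $1+(e^{i\phi}-1)\Pi$ a phase gate on $\Pi$.

* **Approximate reflection** [6,19]. Phase detection realizes any phase gate on $|\pi\rangle\langle\pi|$ with $O(\delta^{-1/2}\log(1/\zeta))$ calls. The error in norm is at most $\zeta$ on all inputs whose auxiliary registers are in $|0\rangle$, and the ideal output leaves them in $|0\rangle$.
* **Fixed-point amplification** [20]. If $\|\Pi|\psi\rangle\|\ge\gamma$, then $O(\gamma^{-1}\log(1/\zeta))$ phase gates on $\Pi$ and on $|\psi\rangle\langle\psi|$ bring $|\psi\rangle$ within trace distance $\zeta$ of the normalized state $\Pi|\psi\rangle$. The phases depend only on $\gamma$ and $\zeta$.

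The errors of successive gates add. An amplification with overlap at least $\gamma$, from or to a stationary state, therefore takes

$$O\Big(\frac{1}{\gamma\sqrt\delta}\,\log^2\frac1{\gamma\zeta}\Big) \tag{6}$$

calls to reach accuracy $\zeta\le1/2$.

### B. The Guide State

Let $q$ be any distribution on a known set $E$ with $|E|\le M'$. Draw $n$ independent samples, and let $n_x$ count the occurrences of $x$. The guide is the smoothed histogram

$$r(x)=\frac12\Big(\frac{n_x}{n}+\frac1{|E|}\Big),\qquad x\in E. \tag{7}$$

**Lemma.** *With probability at least $1-e^{-n/72}$,*

$$\langle r|q\rangle\ge\tfrac1{17}\min\{1,(n/M')^{1/4}\}. \tag{8}$$

*Proof.* Put $\lambda=\min\{1,\sqrt{n/M'}\}$. Call $x$ heavy if $q(x)\ge\lambda/n$, and light otherwise.

Suppose that the light elements have total probability at least $1/2$. Each of them satisfies $\sqrt{q(x)}\ge q(x)\sqrt{n/\lambda}$. The uniform part of $r$ then gives

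$$\langle r|q\rangle\ge\frac1{\sqrt{2M'}}\cdot\frac12\sqrt{\frac n\lambda}\ge\frac{\sqrt\lambda}{2\sqrt2},$$

because $n/M'\ge\lambda^2$.

Otherwise, the heavy elements have total probability at least $1/2$. Put $b_x=nq(x)/\lambda$. The empirical part of $r$ gives

$$\langle r|q\rangle\ge\frac{\sqrt{\lambda/2}}{n}\sum_x\sqrt{n_xb_x}\ge\sqrt{\lambda/2}\;\Sigma,\qquad \Sigma:=\frac1n\sum_x\min\{n_x,b_x\}.$$

For heavy $x$ we have $b_x\ge\max\{1,nq(x)\}$. Let $n'$ be binomial with parameters $n-1$ and $q(x)$. Using $\min\{1,b/y\}\ge b/(b+y)$ and Jensen's inequality,

$$\mathbb E\min\{n_x,b_x\}=nq(x)\,\mathbb E\min\Big\{1,\frac{b_x}{1+n'}\Big\}\ge\frac{nq(x)\,b_x}{b_x+1+nq(x)}\ge\frac{nq(x)}3 .$$

Hence $\mathbb E\Sigma\ge1/6$. Changing one sample changes $\Sigma$ by at most $1/n$, so McDiarmid's inequality [21] gives $\Pr[\Sigma<1/12]\le e^{-2n/144}$. Since $12\sqrt2<17$, Eq. (8) follows. ∎

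### C. Quantum Deliberation

The agent draws the samples for its guide from a reference set $E_t$ of size at most $M'$ and weight at least $\epsilon'$. If $M/\epsilon^2\le N$, we take $E_t=F_t$ and $(M',\epsilon')=(M,\epsilon)$. Otherwise $E_t$ contains all clips and $(M',\epsilon')=(N,1)$. In both cases $M'/\epsilon'^2=\Lambda$ and $\epsilon'\ge\epsilon$. Set

$$d=\big\lceil\rho+72\ln(2T/\eta)\big\rceil,\qquad n=d\ell,\qquad\gamma=\frac{\sqrt{\epsilon'}}{17}\min\{1,(n/M')^{1/4}\}.$$

A guide $r$ is *good for round* $s$ if $\langle r|\pi_s\rangle\ge\gamma$. For $r$ supported on $E_s$ and $q=\pi_s(\,\cdot\,|E_s)$, we have $\langle r|\pi_s\rangle=\sqrt{\pi_s(E_s)}\,\langle r|q\rangle$. By the Lemma, $n$ samples of $q$ yield a good guide except with probability $e^{-n/72}\le\eta/(2T)$. Since $d\ge\rho$ and $\Lambda/\ell=\rho^5$,

$$\frac1\gamma\le17\Big[\epsilon^{-1/2}+\Big(\frac{\Lambda}{d\ell}\Big)^{1/4}\Big]\le17R. \tag{9}$$

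Suppose that $r$ is good for round $s$, that $s\le t\le s+2n$, and that $E$ is either $F_t$ or $E_t$. The following procedure, which we call a *recall*, samples from $\pi_t(\,\cdot\,|E)$.

1. Prepare $|r\rangle$ by a probability unitary and amplify it to $|\pi_s\rangle$.
2. Amplify successively to $|\pi_{s+\ell}\rangle,|\pi_{s+2\ell}\rangle,\dots$, ending at $|\pi_t\rangle$.
3. Amplify the component of $|\pi_t\rangle$ on $E$, and measure in the clip basis.

Step 1 has overlap at least $\gamma$. Step 2 consists of at most $2d$ amplifications, each with overlap at least $1/2$. Step 3 has overlap at least $\sqrt\epsilon$. We run each amplification with accuracy $\eta/[4T(2d+2)]$. By Eqs. (6) and (9), a recall then has error at most $\eta/(4T)$, and its number of calls is

$$\tilde O\big((\gamma^{-1}+d+\epsilon^{-1/2})/\sqrt\delta\big)=\tilde O(R/\sqrt\delta).$$

It remains to keep the guide up to date. Epoch $j\ge0$ comprises the rounds $jn+1,\dots,(j+1)n$, and the guide $r_j$ belongs to round $jn$. We take $r_0=\pi_0$. In epoch $0$, the agent acts by recalls from $r_0$. In each round $t$ of an epoch $j\ge1$, it performs two recalls from $r_{j-1}$.

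* **Acting.** It samples from $\pi_t(\,\cdot\,|F_t)$ and outputs the result.
* **Rehearsing.** It samples from $\pi_{jn}(\,\cdot\,|E_{jn})$ and adds the result to a histogram.

At the end of the epoch, the histogram holds $n$ samples and defines $r_j$ through Eq. (7). Both recalls span at most $2n$ rounds, as required.

To bound the error, compare the agent with a fictitious one whose recalls always return exact samples. The actions of the fictitious agent are ideal. Its network in round $jn$ is fixed before epoch $j$ begins, so its rehearsal samples are conditionally independent, even in an adaptive environment. The probability that any of its guides fails to be good is therefore at most $\eta/2$.

Couple the two agents. As long as their records agree and the guide is good, a recall separates them with probability at most $\eta/(4T)$. There are at most $2T$ recalls, so the total error is at most $\eta$. We have proved the following.

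**Result 2.** *On admissible histories, this agent has error at most $\eta$, and in every round it makes*

$$\tilde O\left(\frac1{\sqrt\delta}\left[\frac1{\sqrt\epsilon}+\Big(\frac{\min\{N,M/\epsilon^2\}}{\ell}\Big)^{1/5}\right]\right) \tag{10}$$

*calls, including all state preparation. It stores no quantum information between rounds.*

In particular, the cost is $\tilde O(1/\sqrt{\epsilon\delta})$ whenever $\Lambda\le\ell\epsilon^{-5/2}$. The guide never has to overlap with the current flags, which may change completely in every round.

This agent remembers the pulse settings of $O(d)$ earlier chains. Quantum memory can replace that record. At the start of an epoch, the agent turns $n$ stored copies of the stationary state into samples, forms the guide, and prepares $2n$ new copies from it. The first $2n$ copies are prepared from $\pi_0$. It then spends one copy per round and moves the others forward once every $\ell$ rounds, leaving $n$ copies for the next epoch.

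Each copy passes through the same three steps as a recall, independently of the others given the classical record. The error and the total cost are thus bounded as before, and Eq. (10) holds on average over each epoch. For $\ell=1$, this version calls only $P_{t-1}$ and $P_t$, exactly as in Ref. [5]. If step 3 of acting is omitted, either version delivers $|\pi_t\rangle$ itself. With all clips flagged, this improves the cost of mixing slowly evolving chains from $\tilde O(N^{1/4}/\sqrt\delta)$ to $\tilde O(N^{1/5}/\sqrt\delta)$.

Neither more memory nor advance access to future chains can improve on Eq. (10) within this model, as we prove in the Appendix.

**Result 3.** *Let $M>64\ell$ and $T\ge64\ell R$. Suppose that an agent accesses the chains only through calls to $B_t$. Suppose also that it has error at most $1/10$ for all admissible histories and all Hermitian unitaries $B_t$ obeying Eq. (5). Then, in the worst case, it makes at least*

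$$\frac{TR}{800\sqrt\delta}$$

*calls in total. This holds even with unlimited quantum memory, and with all $B_t$ available in superposition from the start.*

### D. Implementation with Trapped Ions

By Result 1, a call costs $2N^2+O(N^2/\log N)$ pulses. The guide is one more probability unitary, so a phase gate on $|r\rangle\langle r|$ costs $O(N)$ pulses. A phase gate on the flagged clips is diagonal. It is therefore a product of $k$ rotations of the form (4), and also costs $O(N)$ pulses. The controlled swap, $D_0$ and phase detection add $O(k)$ pulses per call.

The complete agent thus needs $(2+o(1))N^2$ pulses per call. It runs on two registers of $k$ ions and polylogarithmically many auxiliary ions, each used as a two-level system.

## V. Conclusions

We have given an ion-trap architecture for the whole decision cycle of a quantum RPS agent. Its probability unitaries use an asymptotically minimal number of pulses. Its deliberation regenerates the state that it consumes, at a cost that improves on the best earlier method by a power of $\Lambda$ and is optimal up to logarithms under black-box access to the discriminant.

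Three limitations should be kept in mind. First, all bounds concern ideal pulses. Second, as in Refs. [2,3,5], the speed-up is measured in diffusion steps. An agent free to do arithmetic on an explicitly stored matrix could instead compute $\pi$ from detailed balance. Third, Result 3 covers methods built from phase detection or singular value transformation of the discriminant, but not those that exploit $U_P$ directly. Such methods can be faster on special networks, as the rank-one agent of Ref. [3] shows. The exact complexity under unrestricted access to $U_P$ is not settled here.

## Appendix: Optimality of the Deliberation

We prove Result 3 using lazy versions of rank-one chains. Section 1 defines the hard histories, and Section 2 introduces a measure of the agent's progress. Section 3 shows that a successful agent makes much progress, and Section 4 that a single call makes little.

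### 1. Lazy Rank-One Networks

We introduce *slots* $s=0,1,2,\dots$, each containing $K$ *cells* $c=(s,i)$ with $1\le i\le K$. For each $i$ we reserve two groups of $L_i$ clips, one for even and one for odd slots. All groups are disjoint. Cell $c$ holds a hidden clip $x_c$, drawn uniformly and independently from its group. The groups with $i\le K_F$ form the fixed flagged set $F$.

Round $t$ belongs to *block* $j=\lceil t/\ell\rceil$, and we define

$$|\pi_t\rangle=\sqrt{1-\mu}\,|\star\rangle+\sqrt{\frac\mu{2K}}\sum_{c\,\in\,\text{slots }j,\,j+1}|x_c\rangle,\qquad P_t=(1-\delta)\mathbb 1+\delta\,\pi_t\mathbf 1^{\mathsf T}, \tag{A1}$$

where $\star$ is one further clip. The chain is reversible and has gap $\delta$. Rounds at most $\ell$ apart share a slot, so their states have overlap at least $1/2$. We tell the agent the contents of slots $0$ and $1$, which determine $\pi_0$.

The parameters, including a window length $d$, are chosen in one of two ways.

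**Case I: $\rho\ge6\epsilon^{-1/2}$.** Take

$$\mu=1,\qquad d=\lfloor\rho/3\rfloor,\qquad K=2d^3\ell,\qquad K_F=\lceil\epsilon K\rceil .$$

Let $L_i=\lceil16\epsilon d^2\rceil$ for flagged groups and $L_i=d^2$ for the others. Then $d\ge\rho/6\ge\epsilon^{-1/2}$, so $2\ell\le K_F\le2\epsilon K$, and the flagged groups have $16\le L_i\le17\epsilon d^2$. We use at most $136\epsilon^2d^5\ell$ flagged and $4d^5\ell$ unflagged clips. Since $d^5\ell\le\Lambda/243$, there are at most $M$ flagged clips and at most $N$ clips in all. Moreover,

$$\frac1K\sum_i\frac1{L_i}\le\frac{2\epsilon}{16\epsilon d^2}+\frac1{d^2}=\frac9{8d^2}. \tag{A2}$$

**Case II: $\rho<6\epsilon^{-1/2}$.** Take $\mu=\epsilon$, $d=1$, $K=K_F=2\ell$ and $L_i=16$. This uses $64\ell+1\le M$ clips.

In both cases $\pi_t(F)\ge\epsilon$, $K_F\ge2\ell$ and $d\le R$, and every flagged group has $L_i\ge16$.

With $\Pi_t=|\pi_t\rangle\langle\pi_t|$, the discriminant is $\Pi_t+(1-\delta)(1-\Pi_t)$. We encode it with one qubit as

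$$B_t=\Pi_t\otimes Z+(1-\Pi_t)\otimes\sigma,\qquad\sigma=(1-\delta)Z+\sqrt{2\delta-\delta^2}\,X. \tag{A3}$$

This is a Hermitian unitary obeying Eq. (5), and $\|Z-\sigma\|=\sqrt{2\delta}$.

The chains (A1) are not irreducible, but this is harmless. Replace $\pi_t$ by $(1-\xi)\pi_t+\xi u$, where $u$ is fixed, has full support and satisfies $u(F)\ge\epsilon$. (If $\epsilon=1$, then necessarily $M=N$, and we flag all clips.) By the Cauchy–Schwarz inequality the overlaps remain at least $1/2$, so the perturbed history is admissible.

For a given number of calls and sufficiently small $\xi$, the perturbation changes the agent's output and the ideal output by less than $1/40$ in total. It therefore suffices to treat an agent with error $1/8$ on the histories (A1).

### 2. The Progress Measure

We place the hidden clips in an inaccessible register, initially in the uniform superposition, which controls the calls. All measurements are deferred to the end. Let $\bar\nu_c$ project cell $c$ onto its uniform state, and put $\nu_c=1-\bar\nu_c$. We say that $c$ is *occupied* when $\nu_c=1$. The commuting operators $\nu_s$ and $\nu_I$ count the occupied cells in a slot $s$ and in a set $I$ of slots.

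A *window* is an interval of $d$ consecutive integers, with nonexistent slots counted as empty. With $h=2d\ell$, define

$$\Phi=\frac1d\sum_{\text{windows }I}\min\{\nu_I,h\}. \tag{A4}$$

The cap $h$ prevents a large stock of samples from one period from counting as progress. The average over windows makes moving a sample by one slot worth at most $1/d$.

Only calls can change $\langle\Phi\rangle$. Initially, only slots $0$ and $1$ can be occupied, and $d+1$ windows meet them. Hence

$$\langle\Phi\rangle_{\rm initial}\le\frac{h(d+1)}d\le4d\ell\le\frac T{16}. \tag{A5}$$

### 3. Progress of a Successful Agent

An output in block $j$ that lies in a flagged group *names* a cell of slot $j$ or $j+1$, and guesses its content. Let $J$ be the number of cells whose first naming is a correct guess.

The ideal agent always guesses correctly. In each round it chooses uniformly among $2K_F\ge4\ell$ cells, of which at most $2\ell$ have been named before. It thus has $\mathbb EJ\ge T/2$. Since $0\le J\le T$, an agent with error $1/8$ has $\mathbb EJ\ge3T/8$.

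For a clip $y$ in the group of a flagged cell $c$, and any vector $\varphi$, we have

$$\big\||y\rangle\langle y|_c\,\varphi\big\|\le\|\nu_c\varphi\|+\tfrac14\|\varphi\|,$$

because the group has at least $16$ clips. Squaring gives $|y\rangle\langle y|_c\le2\nu_c+1/8$.

Now fix the list of outputs. It names at most $2\ell$ cells in each slot, and hence at most $h$ in each window. Every slot lies in $d$ windows, so $\sum_{c\text{ named}}\nu_c\le\Phi$. Summing over the named cells, and then over the lists, gives $\mathbb EJ\le2\langle\Phi\rangle_{\rm final}+T/8$. Therefore

$$\langle\Phi\rangle_{\rm final}\ge T/8. \tag{A6}$$

### 4. Progress from a Single Call

By Eq. (A3), a call changes $\langle\Phi\rangle$ by at most

$$\sqrt{2\delta}\,\max_t\|[\Phi,\Pi_t]\|. \tag{A7}$$

This includes calls in which $t$ and the control qubit are in superposition, since such a call is block diagonal in them.

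Fix a round in block $j$. As an operator on the hidden register and the clip register, $\Pi_t=VV^\dagger$, where

$$V=\sqrt{1-\mu}\;\mathbb 1\otimes|\star\rangle+\sqrt{\frac\mu{2K}}\sum_cV_c,\qquad V_c=\sum_y|y\rangle\langle y|_c\otimes|y\rangle .$$

Here and below, $c$ runs over slots $j$ and $j+1$. Both $V$ and the $V_c$ are isometries, and different $V_c$ write into orthogonal subspaces of the clip register. A direct calculation gives $\|\bar\nu_cV_c\|=L_i^{-1/2}$.

Let $\Phi'$ be any Hermitian operator on the hidden register, and put $\Gamma=\Phi V-V\Phi'$. Then $[\Phi,VV^\dagger]=\Gamma V^\dagger-V\Gamma^\dagger$, so

$$\|[\Phi,\Pi_t]\|\le2\|\Gamma\|. \tag{A8}$$

The gain in $\Phi$ from occupying a cell $c$ of slot $s$ is

$$\Delta_c=\frac1d\,\#\{I\ni s:\ \nu_I-\nu_c<h\}.$$

This operator lies between $0$ and $1$. Both $\Delta_c$ and $\Phi-\nu_c\Delta_c$ act only on the other cells. Consequently,

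$$[\Phi,V_c]=[\nu_c,V_c]\Delta_c=(V_c\bar\nu_c-\bar\nu_cV_c)\Delta_c . \tag{A9}$$

**Case II.** The operator $[\nu_c,V_c]=\nu_cV_c\bar\nu_c-\bar\nu_cV_c\nu_c$ is block off-diagonal and has norm at most one. Taking $\Phi'=\Phi$ gives $\|\Gamma\|\le\sqrt\mu=\sqrt\epsilon$. Since $R<7\epsilon^{-1/2}$, Eq. (A8) yields $\|[\Phi,\Pi_t]\|\le14/R$.

**Case I.** Take $\Phi'=\Phi+\Delta$, where

$$\Delta=\frac1d\,\#\{I\ni j:\ \nu_I<h\}.$$

This compensates for the cell that $V$ typically occupies. By Eq. (A9),

$$\Gamma=\frac1{\sqrt{2K}}\sum_cV_c(\bar\nu_c\Delta_c-\Delta)-\frac1{\sqrt{2K}}\sum_c\bar\nu_cV_c\Delta_c . \tag{A10}$$

By orthogonality and Eq. (A2), the second term has squared norm at most $9/(8d^2)$.

The squared norm of the first term is the largest value of

$$\frac1{2K}\sum_c(\bar\nu_c\Delta_c-\Delta)^2$$

over all patterns of occupation. A cell $c$ in slot $s\in\{j,j+1\}$ is of one of three kinds.

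1. *The cell is empty.* Then $\Delta_c$ and $\Delta$ count unsaturated windows containing $s$ and $j$, respectively. These two families coincide, or differ by the exchange of one window. Hence $|\Delta_c-\Delta|\le1/d$.
2. *The cell is occupied and $\nu_s\ge h$.* Every window containing $s$ is saturated, and at most one window contains $j$ but not $s$. Hence $\Delta\le1/d$.
3. *The cell is occupied and $\nu_s<h$.* Each such cell contributes at most $1$, and there are fewer than $2h$ of them.

The squared norm of the first term is thus at most $1/d^2+h/K=2/d^2$. Using $d\ge\rho/6$ and $R\le7\rho/6$, we obtain

$$\|[\Phi,\Pi_t]\|\le\frac2d\Big(\sqrt2+\sqrt{9/8}\Big)\le\frac5d\le\frac{35}R .$$

In both cases, Eq. (A7) shows that a call increases $\langle\Phi\rangle$ by at most $35\sqrt{2\delta}/R$. By Eqs. (A5) and (A6), the total increase is at least $T/16$. The number of calls is therefore at least

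$$\frac{TR}{560\sqrt{2\delta}}\ge\frac{TR}{800\sqrt\delta},$$

which proves Result 3. ∎
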